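# Kruskal's theorem fails at higher types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruskal's tree theorem underlies the first-order path orderings. Blanqui, Jouannaud and Rubio raised the question whether it has a higher-order analogue, and Asada and Kobayashi conjectured a precise one for the simply typed λ-calculus. We disprove the conjecture: the Church numerals at one type of order 5 form an infinite antichain. The failure is not specific to homeomorphic embedding. A simplification quasi-order on trees extends to well-quasi-orders at all types, compatibly with application and evaluation, if and only if it has finite index. We also refute the weaker Periodicity Conjecture, and the pumping lemma for higher-order tree languages that had been derived from it.

## 1. Introduction

Dershowitz [5] proved the recursive path ordering well-founded by showing that it contains homeomorphic embedding, which is a well-quasi-order by Kruskal's theorem [11]. Its higher-order descendants, HORPO [10] and the computability path ordering CPO [4], are instead proved well-founded by Tait–Girard computability.

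The authors of CPO point out that Kruskal's method gives more than termination, namely well-quasi-orderedness. They add that "no such theorem exists in presence of a binding construct, and it is not at all clear that such a theorem may exist" [3, §1]. We show that, for orderings that respect evaluation, no such theorem holds at all simple types.

### 1.1 Definitions

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$. In particular, a wqo has no infinite antichain. A quasi-order has *finite index* if its associated equivalence has finitely many classes.

Let $\Sigma$ be a finite ranked alphabet containing a constant, and let $T(\Sigma)$ be its set of trees. *Homeomorphic embedding* is defined recursively by

$$f(s_1,\dots,s_p)\trianglelefteq t\iff t\text{ has a subtree }f(t_1,\dots,t_p)\text{ with }s_i\trianglelefteq t_i\text{ for all }i.$$

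A *simplification quasi-order* is a quasi-order $\le$ on $T(\Sigma)$ for which every symbol is monotone and $t_i\le f(t_1,\dots,t_p)$. It contains $\trianglelefteq$, so it is a wqo. Examples are $\trianglelefteq$ itself, the recursive path orders, the Knuth–Bendix orders, and comparison by size.

We use simply typed λ-terms over a base type $o$, with the symbols of $\Sigma$ as first-order constructors. The order of a type is given by

$$\operatorname{ord}(o)=0,\qquad \operatorname{ord}(\sigma\to\tau)=\max(\operatorname{ord}(\sigma)+1,\operatorname{ord}(\tau)).$$

A closed term $M:o$ has a tree $M{\downarrow}$ as its normal form. The Church numeral $\underline n=\lambda F g.\,F^n g$ has type $\mathsf{Nat}_\tau=(\tau\to\tau)\to\tau\to\tau$ for every $\tau$.

A *lifting* of $\le$ is a family of quasi-orders $\preceq_\tau$ on the closed terms of each type $\tau$ such that

$$M\preceq_\tau N\quad\Longrightarrow\quad (CM){\downarrow}\le (CN){\downarrow}\ \text{ for every closed }C:\tau\to o. \tag{L}$$

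Any family of quasi-orders that is compatible with application, and compares normal forms by $\le$ at type $o$, is a lifting.

### 1.2 Previous results

Asada and Kobayashi [1] made two conjectures. Each asserts that there is a family of quasi-orders on closed terms modulo βη which agrees with $\trianglelefteq$ at type $o$, is compatible with application, and has one further property.

* **Higher-order Kruskal conjecture.** Every $\preceq_\tau$ is a wqo.
* **Periodicity Conjecture** (weaker). For all closed $t:\tau\to\tau$ and $s:\tau$, there are $i,j>0$ with $t^is\preceq t^{i+j}s\preceq t^{i+2j}s\preceq\cdots$.

They proved both up to order 2. From the second they derived the following statement, which they obtained unconditionally for $r\le2$. Here $\exp_0(x)=x$, $\exp_{r+1}(x)=2^{\exp_r(x)}$, and $|\pi|$ is the number of nodes of $\pi$.

* **Pumping lemma of order $r$.** Every infinite language generated by an order-$r$ tree grammar contains a strictly $\trianglelefteq$-increasing sequence $\pi_0,\pi_1,\dots$ with $|\pi_i|\le\exp_r(\alpha i+\beta)$ for some constants $\alpha,\beta$.

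In [2] they proved, up to order 3, a variant of the conjecture in which trees are compared by the number of occurrences of each symbol. To my knowledge these are the best previous results, and no counterexample was known at any order.

### 1.3 New results

Let $\Sigma_0$ consist of a constant $\mathsf e$, unary symbols $\mathsf a,\mathsf b,\mathsf c$, and a binary symbol $\mathsf{br}$.

**Theorem 1.** Let $\Sigma\supseteq\Sigma_0$ and
$$K=((o\to o)\to o)\to((o\to o)\to o)\to o.$$
In every lifting of $\trianglelefteq$, the numerals $\underline2,\underline3,\underline4,\dots$ of the order-5 type $\mathsf{Nat}_K$ are pairwise incomparable. Hence both conjectures are false.

The same phenomenon occurs for numerical functionals of the kind used in higher-order polynomial interpretations [6]. Consider λ-terms over a base type $\nu$ with constants $0,1,+,\times$, evaluated in $\mathbb N$. Put $P=(\nu\to\nu\to\nu)\to\nu$ and $L=P\to P\to\nu$.

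**Theorem 2.** For all distinct $n,m\ge2$ there are closed terms $F:L\to L$, $g:L$ and $A,B:P$ such that
$$F^n g\,A\,B>F^m g\,A\,B.$$

This leads to a complete classification of simplification quasi-orders.

**Theorem 3.** There is a type $K^*$, with $\mathsf{Nat}_{K^*}$ of order 7, such that the following holds for every $\Sigma$ and every simplification quasi-order $\le$ on $T(\Sigma)$.

1. If $\le$ has finite index, it has a lifting of finite index at every type. This lifting is compatible with application and agrees with $\le$ at type $o$.
2. Otherwise the numerals $\underline2,\underline3,\dots$ of type $\mathsf{Nat}_{K^*}$ are pairwise incomparable in every lifting of $\le$.

So the conjecture cannot be repaired by replacing embedding with a path order, a Knuth–Bendix order, or the counting order of [2]. It fails even for words over one letter.

**Theorem 4.** The pumping lemma of order $r$ is false for every $r\ge7$.

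These theorems concern orderings satisfying (L). They do not affect HORPO and CPO themselves, which treat β-reduction as a strict decrease and are not liftings.

All four proofs rest on one combinatorial game.

## 2. A game in which more rounds are worse

A *position* is a pair $(\mathcal A,\mathcal B)$ of finite sets of *atoms*. A *round with budget $k$* consists of $k$ picks. Each pick selects an atom either from $\mathcal A$ or from $\mathcal B$, and repetitions are allowed. If $\mathcal A'$ is the set picked from $\mathcal A$ and $\mathcal P$ is the set picked from $\mathcal B$, the new position is

$$(\mathcal A',\ \mathcal A\cup\mathcal P).$$

A play starts at $(\mathcal U,\varnothing)$. Its *score* is the size of the second component at the end.

Keeping an atom costs one pick per round, except in the round in which it passes from the first component to the second. This single free round is worth less in a longer play. For $m\ge2$, put

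$$\operatorname{cap}(m,k)=\Big\lfloor\frac{mk}{m-1}\Big\rfloor=k+\Big\lfloor\frac{k}{m-1}\Big\rfloor .$$

**Lemma 5.** A play of $m\ge2$ rounds with budget $k$ has score at most $\operatorname{cap}(m,k)$. This score is attained if $|\mathcal U|\ge\operatorname{cap}(m,k)$.

*Proof.* Let $(\mathcal A_i,\mathcal B_i)$ be the position after round $i$, and let $\mathcal P_i$ be the set picked from $\mathcal B_{i-1}$. Then

$$\mathcal A_i\subseteq\mathcal A_{i-1},\qquad \mathcal P_i\subseteq\mathcal B_{i-1},\qquad \mathcal B_i=\mathcal A_{i-1}\cup\mathcal P_i,\qquad |\mathcal A_i|+|\mathcal P_i|\le k.$$

Let $u\in\mathcal B_m$. Since $u\in\mathcal U=\mathcal A_0$, there is a largest $j\in\{1,\dots,m\}$ with $u\in\mathcal A_{j-1}$. For $i<j$ we have $u\in\mathcal A_i$. For $j<i\le m$ we have $u\notin\mathcal A_{i-1}$, so descending induction from $i=m$ gives $u\in\mathcal P_i\subseteq\mathcal B_{i-1}$.

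Thus $u$ is picked in every round except possibly round $j$. There are $mk$ picks in total, so $(m-1)|\mathcal B_m|\le mk$.

For the converse, let $q=\lfloor k/(m-1)\rfloor$. Split $k+q$ atoms of $\mathcal U$ into sets $\mathcal G_1,\dots,\mathcal G_m$ of size $q$ and a set $\mathcal H$ of size $k-(m-1)q$. In round $i$, pick

$$\mathcal A_i=\mathcal H\cup\mathcal G_{i+1}\cup\dots\cup\mathcal G_m,\qquad \mathcal P_i=\mathcal G_1\cup\dots\cup\mathcal G_{i-1}.$$

This uses exactly $k$ picks. By induction on $i$, the picks are available and $\mathcal B_i$ contains all $k+q$ atoms. ∎

In particular,

$$\operatorname{cap}(n,n-1)=n,\qquad \operatorname{cap}(m,n-1)=n-1\qquad(m>n\ge2). \tag{1}$$

## 3. Programming the game at a fixed type

We now write a λ-term that runs through all plays. Its type depends neither on the budget nor on the number of atoms.

Fix a type $R$ with closed terms $\mathbf 0:R$ and $\oplus:R\to R\to R$. No equations are assumed for them. A *sum of* a finite set of terms is an expression built from $\mathbf 0$ and these terms by $\oplus$, in which each of the terms occurs at least once.

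Fix also a list $\vec X$ of one or two types. Atoms will be tuples of terms of these types, and $y$ denotes a corresponding tuple of variables. Put

$$\mathsf{Box}=(\vec X\to R)\to R,\qquad \mathsf{Cont}=\mathsf{Box}\to\mathsf{Box}\to R.$$

A term $A:\mathsf{Box}$ is a *box for* a finite set $\mathcal A$ of atoms if, for a fresh variable $f$, the term $Af$ is β-equal to a sum of $\{fu:u\in\mathcal A\}$. This is the usual continuation-passing representation of finite choice. Define

$$
\begin{aligned}
\mathsf{Nil}&=\lambda f.\,\mathbf 0,\\
\mathsf{Add}&=\lambda y\,A\,f.\ fy\oplus Af,\\
\mathsf{Pick}&=\lambda A\,B\,g\,A'B'.\ A\big(\lambda y.\,g\,(\mathsf{Add}\,y\,A')\,B'\big)\ \oplus\ B\big(\lambda y.\,g\,A'\,(\mathsf{Add}\,y\,B')\big),\\
\mathsf{Pick}_k&=\lambda A\,B\,g.\ (\mathsf{Pick}\,A\,B)^k g,\\
\mathsf{Round}&=\lambda s\,g\,A\,B.\ s\,A\,B\,g\ \mathsf{Nil}\ A.
\end{aligned}
$$

Here $A,B,A',B':\mathsf{Box}$ and $g:\mathsf{Cont}$. The variable $s$ and the terms $\mathsf{Pick}$ and $\mathsf{Pick}_k$ have type

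$$S=\mathsf{Box}\to\mathsf{Box}\to\mathsf{Cont}\to\mathsf{Cont}.$$

Put $F_k=\mathsf{Round}\ \mathsf{Pick}_k$, which has type $\mathsf{Cont}\to\mathsf{Cont}$.

**Lemma 6.** Let $A,B$ be boxes for $\mathcal A,\mathcal B$. Then $F_k^m g\,A\,B$ is β-equal to a sum of terms $g\,A'B'$ in which $A',B'$ are boxes. The pairs of sets they represent are exactly the positions reachable from $(\mathcal A,\mathcal B)$ in $m$ rounds with budget $k$.

*Proof.* The term $\mathsf{Nil}$ is a box for $\varnothing$. If $A'$ is a box for $\mathcal A'$, then $\mathsf{Add}\,u\,A'$ is a box for $\mathcal A'\cup\{u\}$.

By the definition of a box, $\mathsf{Pick}\,A\,B\,h\,A'B'$ is β-equal to a sum of the terms

$$h\,(\mathsf{Add}\,u\,A')\,B'\quad(u\in\mathcal A),\qquad h\,A'\,(\mathsf{Add}\,u\,B')\quad(u\in\mathcal B).$$

Now $F_k\,g\,A\,B=_\beta(\mathsf{Pick}\,A\,B)^k g\ \mathsf{Nil}\ A$. By induction on $k$, this is a sum whose summands correspond to the sequences of $k$ picks. In each summand the picks from $\mathcal A$ have been added to $\mathsf{Nil}$, and the picks from $\mathcal B$ have been added to $A$. This proves the case $m=1$.

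The case $m=0$ is trivial. For the inductive step, write $F_k^{m+1}g=F_k(F_k^mg)$, apply the case $m=1$, and apply the induction hypothesis to each summand. ∎

## 4. Proof of Theorem 1

Take $R=o$, $\vec X=(o)$, $\mathbf 0=\mathsf e$ and $\oplus=\mathsf{br}$. Then $\mathsf{Box}$ has order 2, $\mathsf{Cont}=K$ has order 3, and $\mathsf{Nat}_K$ has order 5.

The atoms are nonempty words over $\{\mathsf a,\mathsf b\}$, written as unary trees ending in $\mathsf e$. Define

$$
\begin{aligned}
U_1&=\lambda f.\ f(\mathsf a\,\mathsf e)\oplus f(\mathsf b\,\mathsf e),\\
\mathsf{Ext}&=\lambda U f.\ U\big(\lambda y.\ f(\mathsf a\,y)\oplus f(\mathsf b\,y)\big),\\
U_{\ell+1}&=\mathsf{Ext}\ U_\ell,\\
\mathsf{Fin}&=\lambda A\,B.\ \mathsf c\big(B(\lambda y.y)\big).
\end{aligned}
$$

Thus $U_\ell$ is a box for the $2^\ell$ words of length $\ell$. Put

$$I(m,k,\ell)=\big(\underline m\ F_k\ \mathsf{Fin}\ U_\ell\ \mathsf{Nil}\big){\downarrow}.$$

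By Lemma 6, this tree is a sum of trees $\mathsf c(w)$. Each $w$ is a sum of the final set $\mathcal B$ of some $m$-round play, and every play contributes such a summand. There are no other occurrences of $\mathsf c$.

**Lemma 7.** Let $n,m\ge2$ and $2\le 2k\le2^\ell$. Suppose that $I(n,k,\ell)\trianglelefteq I(m,k',\ell')$. Then $\ell\le\ell'$. If $\ell=\ell'$, then also $\operatorname{cap}(n,k)\le\operatorname{cap}(m,k')$.

*Proof.* We have $1\le\operatorname{cap}(n,k)\le2k\le2^\ell$. By Lemma 5, the first tree has a subtree $\mathsf c(w)$ in which $w$ is a sum of $\operatorname{cap}(n,k)$ distinct atoms. This subtree embeds into the second tree. Hence $w\trianglelefteq w'$ for some summand $\mathsf c(w')$ of the second tree.

Each atom $u$ of $w$ embeds into $w'$. The root of $u$ is $\mathsf a$ or $\mathsf b$, and these symbols occur in $w'$ only inside atoms. So $u\trianglelefteq u'$ for some atom $u'$ of $w'$, which gives $\ell\le\ell'$.

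If $\ell=\ell'$, then $u=u'$. So $w'$ contains every atom of $w$. By Lemma 5, $w'$ contains at most $\operatorname{cap}(m,k')$ distinct atoms. ∎

*Proof of Theorem 1.* Let $n,m\ge2$ be distinct. By (L), it suffices to find a closed $C$ with $(C\underline n){\downarrow}\not\trianglelefteq(C\underline m){\downarrow}$.

If $n<m$, take $k=n-1$ and $\ell$ with $2^\ell\ge2k$, and put

$$C=\lambda N.\ N\,F_k\,\mathsf{Fin}\,U_\ell\,\mathsf{Nil}.$$

An embedding would give $n\le n-1$, by Lemma 7 and (1).

If $n>m$, put

$$C=\lambda N.\ N\,(\lambda gAB.\,\mathsf a(gAB))\,(\lambda AB.\,\mathsf e)\ \mathsf{Nil}\ \mathsf{Nil}.$$

The two trees are $\mathsf a^n\mathsf e$ and $\mathsf a^m\mathsf e$, and the first does not embed into the second.

The resulting antichain refutes the higher-order Kruskal conjecture. Taking $s=\underline0$ and $t$ the successor on $\mathsf{Nat}_K$ refutes the Periodicity Conjecture. ∎

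## 5. Proof of Theorem 2

Take $R=\nu$, $\vec X=(\nu,\nu)$, $\mathbf 0=0$ and $\oplus=+$. Then $\mathsf{Box}=P$ and $\mathsf{Cont}=L$.

If $n>m$, take $F=\lambda gAB.\,1+gAB$, $g=\lambda AB.\,0$ and $A=B=\mathsf{Nil}$. The two values are $n$ and $m$.

Let $n<m$. We make the plays that keep all atoms outweigh all other plays, by placing exponents on a parabola. Let $Q:\nu$ be a variable, and take the atoms

$$u_i=\big(Q^{i},\ Q^{n^2-i^2}\big),\qquad 1\le i\le n.$$

Powers with fixed exponents abbreviate products. Let $U$ be a box for $\{u_1,\dots,u_n\}$, built with $\mathsf{Add}$ and $\mathsf{Nil}$. Put

$$g=\lambda A\,B.\ \prod_{j=1}^{n}B\big(\lambda x\,z.\ x^{2j}z\big).$$

The $j$-th test function sends $u_i$ to the power of $Q$ with exponent

$$2ij+n^2-i^2=n^2+j^2-(i-j)^2 .$$

Suppose that $B$ is a box for $\mathcal B$. Then the $j$-th factor of $g\,A\,B$ is a polynomial in $\mathbb N[Q]$ of degree at most $n^2+j^2$, with equality exactly when $u_j\in\mathcal B$. We give the zero polynomial degree $-\infty$.

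Let $\Delta=\sum_{j=1}^n(n^2+j^2)$. It follows that $g\,A\,B$ has degree $\Delta$ if $\mathcal B$ contains all $n$ atoms, and smaller degree otherwise.

Let $p_h(Q)$ be the value of $F_{n-1}^{\,h}\,g\ U\ \mathsf{Nil}$. By Lemma 6, it is a sum of these polynomials over the final positions of the $h$-round plays. There is no cancellation. By Lemma 5 and (1), some $n$-round play keeps all $n$ atoms and no $m$-round play does. Hence

$$\deg p_n=\Delta>\deg p_m .$$

So $p_n(q)>p_m(q)$ for a sufficiently large integer $q$. Substituting the closed term $1+\dots+1$ of value $q$ for $Q$ finishes the proof. ∎

## 6. Proof of Theorem 3

We first show that every simplification quasi-order of infinite index contains a copy of $\mathbb N$ generated by iteration.

We use three standard facts about wqos; see [8]. An *ideal* is a nonempty, directed, downward closed set.

* There is no infinite strictly decreasing sequence of downward closed sets.
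* Every downward closed set is a finite union of ideals.
* A finite product of wqos is a wqo, and its ideals are the products of ideals.

**Lemma 8.** Let $\le$ be a simplification quasi-order of infinite index. Then there are a tree $s$ and a first-order term $D(x)$ such that
$$s<D(s)<D^2(s)<\cdots .$$

*Proof.* Downward closed sets and ideals refer to the wqo $\trianglelefteq$. Call a set of trees *small* if it meets only finitely many $\le$-equivalence classes.

Choose a minimal downward closed set $X$ that is not small. It is a finite union of ideals, one of which is not small. By minimality, $X$ is itself an ideal. We note two consequences.

(a) *Every ideal $Y\subsetneq X$ has a $\le$-greatest element.* It is small by minimality. Choose representatives in $Y$ of its finitely many classes, and take a $\trianglelefteq$-upper bound of them in $Y$.

(b) *$X$ has no $\le$-greatest element.* Suppose that $t$ were one. The set $\{u\in X:t\not\trianglelefteq u\}$ is a proper downward closed subset of $X$, so it is small. All other elements of $X$ are equivalent to $t$. Then $X$ would be small.

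For each symbol $f$ of arity $p$, the set $\{\vec t: f(\vec t\,)\in X\}$ is a downward closed subset of $X^p$. Write it as a finite union of products $Y_1\times\dots\times Y_p$ of ideals. To each product associate the term

$$E(x)=f(r_1,\dots,r_p),$$

where $r_i=x$ if $Y_i=X$, and $r_i$ is a $\le$-greatest element of $Y_i$ otherwise. A constant $f\in X$ gives $E=f$. We obtain finitely many terms, and each maps $X$ into $X$.

Let $s\in X$ be an upper bound of those terms that do not contain $x$. Let $D$ be the composition, in any order, of those that do. Each of the latter is monotone and satisfies $u\le E(u)$. Hence $u\le D(u)$, and $E(u)\le D(u)$ for each of them. The trees $D^h(s)$ therefore form a weakly increasing sequence in $X$.

We claim that every $t\in X$ of height $h$ satisfies $t\le D^h(s)$, where constants have height 0. Write $t=f(\vec t\,)$, and let $E$ be associated with a product containing $\vec t$. If $x$ does not occur in $E$, then $t\le E\le s$. Otherwise $h\ge1$, and induction gives

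$$t\le E(D^{h-1}(s))\le D^h(s).$$

Finally, suppose that $D^{h+1}(s)\le D^h(s)$ for some $h$. By monotonicity, all later members of the sequence are at most $D^h(s)$. By the claim, $D^h(s)$ is then a greatest element of $X$, contradicting (b). ∎

*Proof of Theorem 3.* (1) Define $M\preceq_\tau N$ by the right-hand side of (L). This is a lifting. It agrees with $\le$ at type $o$, because first-order terms define monotone maps. It is compatible with application: to pass from $C(MN)$ to $C(M'N')$, use the contexts $\lambda z.\,C(zN)$ and $\lambda z.\,C(M'z)$ in turn.

The equivalence classes of $\le$ form a finite $\Sigma$-algebra. Interpret λ-terms in the full type hierarchy over this algebra. Each type denotes a finite set, and closed terms with the same denotation are $\preceq_\tau$-equivalent. So $\preceq_\tau$ has finite index.

(2) Translate the calculus of Theorem 2 into the pure λ-calculus. Replace $\nu$ by $\mathsf{Nat}_o$, and replace $0,1,+,\times$ by Church's terms

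$$\underline0,\qquad \underline1,\qquad \lambda pqfx.\,pf(qfx),\qquad \lambda pqfx.\,p(qf)x.$$

Write $M^*$ for the translation of $M$. A closed term of type $\nu$ with value $v$ translates to a term β-equal to $\underline v$. Let $K^*$ be the translation of $L$. The translation raises orders by 2, so $\mathsf{Nat}_{K^*}$ has order 7.

Given distinct $n,m\ge2$, take $F,g,A,B$ from Theorem 2, and let $v_n>v_m$ be the two values. Take $D,s$ from Lemma 8, and put

$$C=\lambda N.\ N\,F^*g^*A^*B^*\,(\lambda x.D(x))\,s.$$

Then

$$(C\underline n){\downarrow}=D^{v_n}(s)\not\le D^{v_m}(s)=(C\underline m){\downarrow}.$$

By (L), $\underline n\not\preceq\underline m$ in every lifting. ∎

**Remark.** For the counting order of [2] over $\Sigma_0$, order 6 suffices. Translate $\nu$ to $o\to o$, and translate $0$, $1$, $p+q$ and $p\times q$ to $\lambda x.\mathsf e$, $\lambda x.x$, $\lambda x.\,\mathsf{br}(px,qx)$ and $\lambda x.\,p(qx)$. The translation of a term of value $v$, applied to $\mathsf a\,\mathsf e$, gives a tree with exactly $v$ occurrences of $\mathsf a$.

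### Well-foundedness survives

The following easy complement, in the style of Gandy's measures [7], shows that the two properties distinguished in [3] separate at higher types. Termination persists, although well-quasi-orderedness is lost.

**Proposition 9.** Let $\Sigma$ contain $\mathsf{br}$ and $\mathsf e$, and let $\le$ be an antisymmetric simplification order. Let $\preceq$ be a lifting in which βη-equal terms are equivalent. Then $\preceq$ has no infinite strictly descending sequence.

*Proof.* For $\tau=\tau_1\to\dots\to\tau_p\to o$, define by induction on types

$$
\begin{aligned}
\mathsf{down}_\tau&=\lambda x.\ x\ \mathsf{up}_{\tau_1}\cdots\mathsf{up}_{\tau_p},\\
\mathsf{up}_\tau&=\lambda x_1\dots x_p.\ \mathsf{br}\big(\mathsf{down}_{\tau_1}x_1,\ \dots\,\mathsf{br}(\mathsf{down}_{\tau_p}x_p,\ \mathsf e)\dots\big).
\end{aligned}
$$

For an η-long normal term $M$, let $T(M)$ be the normal form of $\mathsf{down}\,M$ after each free variable is replaced by $\mathsf{up}$. If $M=\lambda\vec x.\,h\,M_1\cdots M_q$, then $|T(M)|\ge1+\sum_i|T(M_i)|$, whether $h$ is a symbol or a variable. So $|T(M)|$ bounds the number of head occurrences in $M$. Consequently $T$ is finite-to-one on the closed η-long normal terms of each type.

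By (L), $T$ maps a descending sequence to a weakly descending sequence of trees. That sequence is eventually constant, since $\le$ is an antisymmetric wqo. So two terms of the original sequence are βη-equal, and the descent is not strict. ∎

## 7. Proof of Theorem 4

In Theorem 1 the context depends on $n$. A grammar must produce the budgets itself, and a larger budget can compensate for additional rounds. We therefore run many games side by side, so that compensating in all of them is expensive.

We keep the notation of Section 4 and add a binary symbol $\mathsf d$.

### 7.1 The trees

For $n\ge0$ and $\ell\ge1$, put $J(n,\ell)=I(n,2^{\ell-1},\ell)$. Define

$$
\begin{aligned}
W(n;0,\ell)&=\mathsf e,\\
W(n;h+1,\ell)&=\mathsf{br}\Big(W(n;h,\ell+1),\ \mathsf d\big(J(n,\ell),\,W(n;h,1)\big)\Big).
\end{aligned}
$$

The displayed $\mathsf d$-node has *level* $\ell$. The trees $J(n,\ell)$ contain no $\mathsf d$. A *chain* is a sequence of $\mathsf d$-nodes, each lying in the second subtree of the preceding one.

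**Lemma 10.**

1. The levels of any chain in $W(n;h,\ell)$ sum to at most $h+\ell-1$.
2. If $\ell_1,\dots,\ell_p\ge1$ and $\ell_1+\dots+\ell_p\le h$, then
$$\mathsf d\big(J(n,\ell_1),\ \dots\,\mathsf d(J(n,\ell_p),\ \mathsf e)\dots\big)\trianglelefteq W(n;h,1).$$

*Proof.* (1) Use induction on $h$; the case $h=0$ is trivial. A chain in $W(n;h+1,\ell)$ lies in one of its two subtrees. In the first subtree, its sum is at most $h+(\ell+1)-1$. In the second, its sum is at most $\ell+h$.

(2) Use induction on $p$. For $p=0$, note that $\mathsf e$ is the only constant and so embeds into every tree. For $p>0$, descend $\ell_1-1$ times to the left in $W(n;h,1)$. This reaches $W(n;h-\ell_1+1,\ell_1)$, which contains the subtree $\mathsf d(J(n,\ell_1),W(n;h-\ell_1,1))$. Apply the induction hypothesis to the second argument of this subtree. ∎

Fix $r\ge7$. Let $V_n$ be the complete $\mathsf{br}$-tree with $\exp_r(n)$ leaves $\mathsf e$, and put

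$$T_n=\mathsf{br}\big(W(n;n,1),\ V_n\big).$$

**Lemma 11.** There is a function $\gamma$ with $\gamma(n)\to\infty$ such that, whenever $T_n\trianglelefteq T_m$ and $n\ne m$, we have $m>n$ and $m-n\ge\gamma(n)$.

*Proof.* Apply Lemma 10(2) with $p=n$ and all levels equal to 1. The resulting tree embeds into $T_n$, hence into $T_m$. So $W(m;m,1)$ has a chain of length $n$. Lemma 10(1) gives $m\ge n$, and therefore $m>n$.

Put $\gamma(0)=\gamma(1)=1$. For $n\ge2$, let $\ell$ be least with $k=2^{\ell-1}\ge n^2$, and let $p=\lfloor n/\ell\rfloor$. Since

$$\frac{k}{n-1}-\frac{k}{m-1}\ \ge\ \frac{k}{n(n-1)}\ \ge\ 1,$$

we have $\operatorname{cap}(n,k)>\operatorname{cap}(m,k)$. Lemma 7 now gives

$$J(n,\ell)\trianglelefteq J(m,\ell')\quad\Longrightarrow\quad \ell'\ge\ell+1. \tag{2}$$

Apply Lemma 10(2) with $p$ levels equal to $\ell$. The resulting tree embeds into $T_m$. So $W(m;m,1)$ has a chain with levels $\ell_1,\dots,\ell_p$ such that $J(n,\ell)\trianglelefteq J(m,\ell_i)$ for every $i$. By (2) and Lemma 10(1),

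$$m\ \ge\ p(\ell+1)\ \ge\ n-\ell+p.$$

Put $\gamma(n)=p-\ell$. This tends to infinity because $\ell\le2\log_2n+2$. ∎

### 7.2 The grammar

A tree grammar in the sense of [1] has finitely many typed nonterminals and rules $Z\,\vec x\to t$, where $t$ is an abstraction-free term of type $o$. Nonterminals are rewritten outermost first. The order of the grammar is the largest order of a nonterminal.

**Lemma 12.** The language $\{T_n:n\ge0\}$ is generated by a tree grammar of order $r$.

*Proof.* The type $S$ has order 4. So $H=S\to\mathsf{Box}\to o$ has order 5, and $H\to H$ has order 6. With $N:\mathsf{Nat}_K$, $i:H$ and $G:H\to H$, define

$$
\begin{aligned}
\mathsf{Dbl}&=\lambda s\,A\,B\,g.\ s\,A\,B\,(s\,A\,B\,g),\\
\mathsf{Inst}&=\lambda N\,s\,U.\ N\,(\mathsf{Round}\ s)\ \mathsf{Fin}\ U\ \mathsf{Nil},\\
G_0&=\lambda i\,s\,U.\ \mathsf e,\\
\mathsf{Next}&=\lambda G\,i\,s\,U.\ \mathsf{br}\Big(G\,i\,(\mathsf{Dbl}\,s)(\mathsf{Ext}\,U),\ \mathsf d\big(i\,s\,U,\ G\,i\ \mathsf{Pick}_1\,U_1\big)\Big).
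\end{aligned}
$$

We have $\mathsf{Dbl}\ \mathsf{Pick}_k=_\beta\mathsf{Pick}_{2k}$. Induction on $h$ therefore gives

$$\big(\mathsf{Next}^h\,G_0\ (\mathsf{Inst}\ \underline n)\ \mathsf{Pick}_{2^{\ell-1}}\ U_\ell\big){\downarrow}=W(n;h,\ell).$$

To generate $V_n$, put $\tau_0=o$ and $\tau_{j+1}=\tau_j\to\tau_j$, so that $\tau_j$ has order $j$. For $j\ge2$, let $\underline2_j$ be the numeral 2 at type $\tau_j$. With $x:\tau_{r-1}$, define

$$\mathsf{Sq}=\lambda x\,f.\ x(xf),\qquad \mathsf{Pad}=\lambda x.\ x\ \underline2_{r-2}\cdots\underline2_2\ (\lambda z.\,\mathsf{br}(z,z))\ \mathsf e.$$

The term $\mathsf{Sq}$ squares a numeral, so $\mathsf{Sq}^n\,\underline2_{r-1}$ is the numeral $\exp_2(n)$. In $\mathsf{Pad}$, each of the $r-3$ applications to a numeral 2 adds one exponential, and iterating $\lambda z.\,\mathsf{br}(z,z)$ adds one more. Hence $\mathsf{Pad}\,(\mathsf{Sq}^n\,\underline2_{r-1})$ normalizes to $V_n$.

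Let $\mathsf{Succ}$ be the successor on $\mathsf{Nat}_K$, and take the rules

$$
\begin{aligned}
\mathsf{Start}&\to Z\ \underline0\ G_0\ \underline2_{r-1},\\
Z\,N\,G\,x&\to Z\,(\mathsf{Succ}\,N)\,(\mathsf{Next}\,G)\,(\mathsf{Sq}\,x),\\
Z\,N\,G\,x&\to\mathsf{br}\big(G\,(\mathsf{Inst}\,N)\ \mathsf{Pick}_1\,U_1,\ \mathsf{Pad}\,x\big).
\end{aligned}
$$

The only choice in a derivation is the number $n$ of uses of the second rule, and the result is $T_n$. The nonterminal $Z$ has order $1+\max(5,6,r-1)=r$.

It remains to remove abstractions, which we do by λ-lifting [9]. First η-expand so that the body of each maximal block of abstractions has type $o$. Then, working from the inside out, replace each block $\lambda\vec y.M$ with free variables $\vec z$ by $Y\vec z$, where $Y$ is a new nonterminal with the single rule $Y\,\vec z\,\vec y\to M$. All variables involved have order at most $r-1$, so each new nonterminal has order at most $r$. The generated trees are unchanged. ∎

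*Proof of Theorem 4.* The language of Lemma 12 is infinite. Let $\pi_i=T_{n_i}$ be any strictly $\trianglelefteq$-increasing sequence in it. By Lemma 11, the $n_i$ increase and $n_{i+1}-n_i\to\infty$. Hence $n_i/i\to\infty$. For any constants $\alpha,\beta$ and all sufficiently large $i$,

$$|\pi_i|\ \ge\ \exp_r(n_i)\ >\ \exp_r(\alpha i+\beta).$$

So the language has no sequence of the kind the pumping lemma requires. ∎

## 8. What remains open

For homeomorphic embedding, the higher-order Kruskal theorem holds up to order 2 by [1] and fails at order 5 by Theorem 1. Orders 3 and 4 are not decided here. Nor do we decide the pumping lemma for tree grammars of orders 3 to 6, or its version for word languages.
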